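\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\CC}{{\rm CC}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cB}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Short proofs for continuum scale-free percolation]
{Degree and clustering in continuum scale-free percolation:\\
short proofs of the quenched results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scale-free percolation on a Poisson point process is a spatial network
model with both hubs and many triangles. Dalmau and Salvi showed that, for
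almost every configuration of points, the degree of each vertex has a
regularly varying tail, and the averaged clustering coefficient converges
almost surely to a positive constant. We give elementary proofs of these
two theorems, about one page each, in the whole range of parameters. The
proof for the degree applies to every deterministic set of points with an
asymptotic density. It shows that the degree tails of all vertices are
asymptotically equivalent, which answers a question raised in their paper.
The proof for the clustering coefficient uses one truncation and no
ergodic theorem, and it gives a polynomial rate of convergence.

\medskip
\noindent\emph{AMS subject classification}: 05C80, 05C82, 60F15, 60G55.
\end{abstract}

\maketitle

\section{Introduction}

A model for a large real-world network is usually asked to have power-law
degrees, short graph distances and a positive clustering coefficient.
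Heavy-tailed vertex weights can produce the first two properties. Geometry
can produce the third, since two neighbors of a vertex tend to lie close
to each other.

Scale-free percolation combines weights and geometry. Its vertices carry
independent weights $W_x$, and $x$ is joined to $y$ with probability
$1-\exp\{-W_xW_y\|x-y\|^{-\alpha}\}$. Deijfen, van der Hofstad and
Hooghiemstra \cite{DVH13} defined the model on $\Z^d$. They proved that
weights with tail exponent $\tau-1$ give degrees with tail exponent
$\gamma=\alpha(\tau-1)/d$, provided that $\alpha>d$ and $\gamma>1$. Deprez
and W\"uthrich \cite{DW19} replaced the lattice by a Poisson point
process. For Pareto weights they found the same exponent for the
\emph{annealed} degree, that is, after averaging over the points.

Dalmau and Salvi \cite{DS} studied the \emph{quenched} model, in which the
points are frozen. Their two main theorems concern almost every
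configuration. The first says that every vertex has a regularly varying
degree tail with exponent $\gamma$. The second says that the average of
the local clustering coefficients over a growing box converges almost
surely to a deterministic positive limit. They also gave conditions under
which all degrees are infinite.

\subsection{Our contribution}
We reprove these three results. We use only three properties of the
Poisson process: the law of large numbers for the number of points, the
independence of disjoint regions, and the one-point Mecke formula. All
numbering in, and comparisons with, \cite{DS} refer to its arXiv version
of February 2019.

\smallskip

For the degree, the proof in \cite{DS} adds a vertex at the origin and
bounds the Poisson fluctuations of its conditional mean degree by
exponential moments. It then splits the weights at a finely tuned
threshold, and finally transfers the result to the true vertices by a
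coupling. We write the conditional mean degree of \emph{any} vertex as the
mean number of points in a ball of random radius, see \eqref{eq:mean}. Its
leading term then follows by dominated convergence, and the same identity
settles the case of infinite degrees. The leading term is enough if the
threshold is moved by a constant factor, and a single Chernoff bound then
treats both sides of the threshold. Thus the coupling and the fluctuation
estimate \cite[Proposition 3.3]{DS}, which we do not recover, are not
needed.

Splitting the weights at a threshold is an idea of Yukich \cite{Y06},
taken up in \cite{DVH13,DS}. Our asymptotic formula \eqref{eq:tail} is the
heuristic stated in the proof of \cite[Theorem 2.2]{DVH13}, and for the
origin it is implicit in the estimates of both papers. Having it at every
vertex answers the question in \cite[Remark 2.4]{DS}.

\smallskip

For the clustering coefficient we know of two earlier routes to almost
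sure convergence. The proof in \cite{DS} uses mesoscopic boxes, a frame
inside each box and three successive limits. Its hardest step is a
correlation estimate, under two-point Palm measures, for the vertices that
have an edge leaving their box. The other route is to prove that the graph
is ergodic (see Chebunin and Last \cite[Section 4]{CL24}) and to apply the
spatial ergodic theorem of Nguyen and Zessin \cite{NZ79}. It is carried
out for related models in \cite[Proposition 3.1]{BL26} and
\cite[Section 2.3]{BDM26}. That route is general and brief on the page,
but it leaves the almost sure convergence to the multiparameter pointwise
ergodic theorem.

We compute the clustering coefficient of each vertex of a box of side $n$
inside the ball of radius $\sqrt n$ around that vertex. Because the radius
grows with $n$, a first moment controls the error, and no correlation
between long edges has to be estimated. The truncated coefficients of
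distant vertices are independent, so the variance of their sum is bounded
by counting pairs of nearby cubes. One integral and one count thus replace
both the proof of ergodicity and the ergodic theorem. They also give a
rate, which that theorem does not. Only a fractional moment of the weights
appears, so the case $E[W]=\infty$ is covered. This case is allowed by the
statement in \cite{DS}, although the proofs of Lemma 4.4 and
Proposition 4.6 there use $E[W]<\infty$.

The ingredients are classical. Localizing a functional to a ball is the
stabilization method, see \cite{PY03,P07}. Local approximations give
convergence in probability of clustering coefficients of finite spatial
graphs in \cite{JM15,HHM23}. Passing from a subsequence to the full
sequence by monotonicity is familiar from \cite{E81}, and is applied in
\cite{DS} to an error term.

\subsection{Structure of the paper}
Section \ref{sec:model} contains the definitions and the statements.
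Section \ref{sec:degree} treats the degree and Section \ref{sec:cc} the
clustering coefficient. The three properties of the Poisson process are
stated in Appendix \ref{sec:app}.

\section{Model and main results}\label{sec:model}

\subsection{The model}
Fix $d\geq1$, $\alpha>0$, $\nu>0$ and $\tau>1$. The random graph $G$ is
built as follows.
\begin{itemize}
\item Its vertex set $\eta$ is a Poisson point process of intensity $\nu$
in $\R^d$, with law $\mathrm P$.
\item The vertices receive independent copies $W_x$ of a random variable
$W>0$ such that
\[
P(W>w)=w^{-(\tau-1)}L(w),
\]
with $L$ slowly varying at infinity.
\item Given the vertices and their weights, distinct pairs $\{x,y\}$ are
joined independently with probability
$1-\exp\{-W_xW_y\|x-y\|^{-\alpha}\}$. We then write $x\leftrightarrow y$.
\end{itemize}
The last two steps make sense for any locally finite set $\eta$, and
define the quenched law $P^\eta$. Averaging $P^\eta$ over $\mathrm P$
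gives the annealed law $\P$, with expectation $\E$ and variance $\V$.
Averaging $P^{\eta\cup\{x\}}$ gives the Palm law $\P_x$, with expectation
$\E_x$. The letters $P$ and $E$ refer to $W$ and to auxiliary variables.

Put $\gamma:=\alpha(\tau-1)/d$. For each $b>0$ we have
$w^{-b}\leq L(w)\leq w^b$ for all large $w$
\cite[Proposition 1.3.6]{BGT}. In particular $E[W^\theta]<\infty$ for
$0<\theta<\tau-1$.

Let $B_n:=[-n/2,n/2)^d$ and $N_n:=\#(\eta\cap B_n)$. Let $\cB_r(x)$ be the
closed Euclidean ball with center $x$ and radius $r$, and let $v_d$ be the
volume of $\cB_1(0)$. We write $f\sim g$ if $f/g\to1$ at infinity. A
locally finite set $\eta$ \emph{has density $\nu$} if
\[
\#(\eta\cap\cB_r(0))\sim\nu v_dr^d .
\]
This holds for $\mathrm P$-almost every $\eta$, see (P1) in the appendix.

\subsection{Results on the degree}
Let $D_x$ be the degree of the vertex $x$. The next two theorems contain
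Theorems 2.2 and 2.3 of \cite{DS}.

\begin{theorem}\label{thm:infinite}
Suppose that $\alpha\leq d$ or $E[W^{d/\alpha}]=\infty$. If $\eta$ has
density $\nu$, then $P^\eta$-almost surely $D_x=\infty$ for all
$x\in\eta$.
\end{theorem}

In \cite{DS} the second condition is replaced by the assumption that
$\gamma\leq1$ and $P(W>w)\geq cw^{-(\tau-1)}$ for some $c>0$. This gives
$P(W^{d/\alpha}>t)\geq c/t$ for large $t$, and so
$E[W^{d/\alpha}]=\infty$.

\begin{theorem}\label{thm:degree}
Let $\alpha>d$ and $\gamma>1$, and put
$\xi:=\nu v_d\Gamma(1-d/\alpha)E[W^{d/\alpha}]$. If $\eta$ has density
$\nu$, then for every $x\in\eta$, as $s\to\infty$,
\begin{equation}\label{eq:tail}
P^\eta(D_x>s)\sim P(\xi W^{d/\alpha}>s)
\sim\xi^\gamma L(s^{\alpha/d})\,s^{-\gamma}.
\end{equation}
In particular, for $\mathrm P$-almost every $\eta$ and all $x\in\eta$, the
function $\ell(s,\eta,x):=s^\gamma P^\eta(D_x>s)$ is slowly varying.
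\end{theorem}

\begin{remark}
The right side of \eqref{eq:tail} involves neither $\eta$ nor $x$. Hence
$\ell(s,\eta,x)/\ell(s,\eta',x')\to1$ for any sets $\eta,\eta'$ of density
$\nu$ and any $x\in\eta$, $x'\in\eta'$. This is the point left open in
\cite[Remark 2.4]{DS}.
\end{remark}

\subsection{Results on the clustering coefficient}
Let $\alpha>d$ and $\gamma>1$. By Theorem \ref{thm:degree}, all degrees
are almost surely finite under $\P$. The same is true under $\P_0$,
because an extra point does not change the density. Let $\Delta_x$ count
the triangles that contain $x$, and define
\[
\CC(x):=\frac{2\Delta_x}{D_x(D_x-1)}\in[0,1],
\qquad
\CC_n:=\frac1{N_n}\sum_{x\in\eta\cap B_n}\CC(x),\quad n=1,2,\dots
\]
Each is set to $0$ when its denominator vanishes. Note that $\CC(x)$ is
computed in the whole infinite graph. The following is Theorem 2.5 of
\cite{DS}.

\begin{theorem}\label{thm:cc}
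Let $\alpha>d$ and $\gamma>1$. For $\mathrm P$-almost every $\eta$,
$P^\eta$-almost surely,
\[
\lim_{n\to\infty}\CC_n=\E_0[\CC(0)]>0 .
\]
\end{theorem}

\section{Degree}\label{sec:degree}

Fix a set $\eta$ of density $\nu$ and a point $x\in\eta$. Let $M(r)$ be
the number of points of $\eta\setminus\{x\}$ in $\cB_r(x)$. Since
$\cB_{r-\|x\|}(0)\subset\cB_r(x)\subset\cB_{r+\|x\|}(0)$,
\begin{equation}\label{eq:count}
M(r)\sim\nu v_dr^d .
\end{equation}
Let $T$ be an exponential variable of mean $1$, independent of $W$, and
put $R:=(W/T)^{1/\alpha}$. Given $W_x=w$, the events
$\{x\leftrightarrow y\}$, $y\in\eta\setminus\{x\}$, are independent and
have probabilities
\[
p_y(w)=E\big[1-\e^{-wW\|x-y\|^{-\alpha}}\big]
=P\big(T\leq wW\|x-y\|^{-\alpha}\big)
=P\big(\|x-y\|\leq w^{1/\alpha}R\big).
\]
Let $Y_w$ be a sum of independent indicators with these probabilities, so
that $Y_w$ has the law of $D_x$ given $W_x=w$. Summing over $y$, we get
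\begin{equation}\label{eq:mean}
E[Y_w]=E\big[M(w^{1/\alpha}R)\big].
\end{equation}
The two regimes are distinguished by the finiteness of
\begin{equation}\label{eq:moment}
E[R^d]=E[W^{d/\alpha}]\int_0^\infty t^{-d/\alpha}\e^{-t}\dd t .
\end{equation}

\subsection{Infinite degree}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Either hypothesis makes \eqref{eq:moment} infinite. By \eqref{eq:count}
and \eqref{eq:mean}, $\sum_yp_y(w)=\infty$ for every $w>0$. The second
Borel--Cantelli lemma gives $Y_w=\infty$ almost surely. Hence
$P^\eta(D_x=\infty)=1$, for each of the countably many $x\in\eta$.
\end{proof}

\subsection{Polynomial degree}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Now $d/\alpha<\min\{1,\tau-1\}$, so $\nu v_dE[R^d]=\xi<\infty$. The ratio
$M(r)/r^d$ is bounded on $(0,\infty)$, by \eqref{eq:count} and because $M$
is nondecreasing and vanishes near $0$. So $w^{-d/\alpha}M(w^{1/\alpha}R)$
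is at most a constant times $R^d$, and it tends to $\nu v_dR^d$ as
$w\to\infty$. Dominated convergence in \eqref{eq:mean} gives
\[
E[Y_w]\sim\xi w^{d/\alpha}.
\]

Put $H(s):=P(\xi W^{d/\alpha}>s)=(s/\xi)^{-\gamma}L((s/\xi)^{\alpha/d})$.
The second equivalence in \eqref{eq:tail} is the slow variation of $L$.
For the first, fix $a>0$ with $a\neq1$ and take $w:=(as/\xi)^{\alpha/d}$.
Then $P(W>w)=H(as)$ and $E[Y_w]=as+o(s)$. Each $p_y$ is increasing, so
$u\mapsto P(Y_u>s)$ is nondecreasing. Distinguishing the cases $W_x>w$ and
$W_x\leq w$, we find
\begin{equation}\label{eq:sandwich}
H(as)-P(Y_w\leq s)\leq P^\eta(D_x>s)\leq H(as)+P(Y_w>s).
\end{equation}
By independence and the inequality $1+t\leq\e^t$,
\[
E\big[a^{s-Y_w}\big]
=a^s\prod_y\big(1+(a^{-1}-1)p_y(w)\big)
\leq a^s\e^{(a^{-1}-1)E[Y_w]}
=\e^{-(a-1-\log a)s+o(s)} .
\]
Since $a-1-\log a>0$, this is exponentially small in $s$, and therefore
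$o(H(s))$. By Markov's inequality it bounds $P(Y_w>s)$ when $a<1$, and
$P(Y_w\leq s)$ when $a>1$. As $H(as)/H(s)\to a^{-\gamma}$, we deduce from
\eqref{eq:sandwich} that
\[
\limsup_{s\to\infty}\frac{P^\eta(D_x>s)}{H(s)}\leq a^{-\gamma}\quad(a<1),
\qquad
\liminf_{s\to\infty}\frac{P^\eta(D_x>s)}{H(s)}\geq a^{-\gamma}\quad(a>1).
\]
Letting $a\to1$ proves \eqref{eq:tail}.
\end{proof}

\section{Clustering coefficient}\label{sec:cc}

Since $\alpha>d$ and $\gamma>1$, we can fix $\theta$ with
$d/\alpha<\theta<\min\{1,\tau-1\}$. Put $\varepsilon:=\alpha\theta-d>0$.
Below, $C$ denotes finite constants that do not depend on $n$ or $r$.

\begin{proof}[Proof of Theorem \ref{thm:cc}]
Write $\kappa:=\E_0[\CC(0)]$. All edge probabilities are positive, so with
positive $\P_0$-probability the origin forms a triangle with the two
points nearest to it. Since $D_0<\infty$ almost surely, $\CC(0)>0$ on this
event. Hence $\kappa>0$.

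Let $\CC^r(x)$ be the local clustering coefficient of $x$ in the subgraph
induced by $\eta\cap\cB_r(x)$, and set
\[
S_n:=\sum_{x\in\eta\cap B_n}\CC(x),
\qquad
S_n^r:=\sum_{x\in\eta\cap B_n}\CC^r(x).
\]
We need two estimates, which are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:long}
For all $r\geq1$,
$\ \P_0\big(0\text{ has a neighbor outside }\cB_r(0)\big)
\leq Cr^{-\varepsilon}$.
\end{lemma}

\begin{lemma}\label{lem:var}
For all $r\geq1$ and all integers $n\geq1$, $\ \V(S_n^r)\leq Cn^dr^d$.
\end{lemma}

The numbers $\CC(x)$ and $\CC^r(x)$ lie in $[0,1]$, and they are equal if
all neighbors of $x$ belong to $\cB_r(x)$. The Mecke formula (P3),
translation invariance and Lemma \ref{lem:long} therefore give
\[
\E[S_n]=\kappa\nu n^d,
\qquad
\E|S_n-S_n^r|\leq Cn^dr^{-\varepsilon}.
\]
Put $A_n:=S_n/(\nu n^d)$. By the triangle and Cauchy--Schwarz inequalities
and Lemma \ref{lem:var},
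\[
\E|A_n-\kappa|
\leq\frac{2\,\E|S_n-S_n^r|+\V(S_n^r)^{1/2}}{\nu n^d}
\leq C\big(r^{-\varepsilon}+(r/n)^{d/2}\big).
\]
Choosing $r=\sqrt n$, we obtain
\begin{equation}\label{eq:rate}
\E|A_n-\kappa|\leq Cn^{-\delta},
\qquad \delta:=\min\{\varepsilon/2,\,d/4\}.
\end{equation}

Let $n_k:=k^p$, where $p$ is an integer larger than $1/\delta$. By
\eqref{eq:rate}, the sum $\sum_k|A_{n_k}-\kappa|$ has finite expectation,
so $A_{n_k}\to\kappa$ almost surely. Since $S_n$ is nondecreasing in $n$,
\[
(n_k/n_{k+1})^dA_{n_k}\leq A_n\leq(n_{k+1}/n_k)^dA_{n_{k+1}}
\qquad\text{for }n_k\leq n\leq n_{k+1}.
\]
As $n_{k+1}/n_k\to1$, it follows that $A_n\to\kappa$ almost surely. By
(P1), $\CC_n=A_n\,\nu n^d/N_n\to\kappa$ with $\P$-probability one. Since
$\P$ is the average of the laws $P^\eta$, this event has
$P^\eta$-probability one for $\mathrm P$-almost every $\eta$.
\end{proof}

\begin{remark}
We have $|\CC_n-A_n|\leq|1-N_n/(\nu n^d)|$, and the right side has mean at
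most $(\nu n^d)^{-1/2}$. Thus \eqref{eq:rate} also gives the rate
$\E|\CC_n-\kappa|\leq Cn^{-\delta}$. We have not optimized $\delta$.
\end{remark}

\subsection{Proof of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:long}]
Since $1-\e^{-u}\leq\min\{1,u\}\leq u^\theta$ for $u\geq0$, each
$y\in\eta$ satisfies
$P^{\eta\cup\{0\}}(0\leftrightarrow y)
\leq E[W^\theta]^2\|y\|^{-\alpha\theta}$.
By a union bound and (P3), the probability in the lemma is at most
\[
\nu\,E[W^\theta]^2\int_{\|y\|>r}\|y\|^{-d-\varepsilon}\dd y
=Cr^{-\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Partition $B_n$ into $n^d$ unit cubes $Q$. Then $S_n^r=\sum_QX_Q$, where
$X_Q:=\sum_{x\in\eta\cap Q}\CC^r(x)$. The variable $X_Q$ is determined by
the subgraph induced by the points within distance $r$ of $Q$. By (P2),
$X_Q$ and $X_{Q'}$ are independent when $Q$ and $Q'$ are at distance
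greater than $2r$. There are at most $n^d(4r+3)^d$ other ordered pairs
$(Q,Q')$. For each of them the covariance is at most
$\E[N_1^2]=\nu+\nu^2$, by the Cauchy--Schwarz inequality and the bounds
$0\leq X_Q\leq\#(\eta\cap Q)$. Hence
$\V(S_n^r)\leq(\nu+\nu^2)\,n^d(4r+3)^d$.
\end{proof}

\appendix
\section{Three properties of the Poisson process}\label{sec:app}

\noindent\textbf{(P1) Law of large numbers.}
\emph{Almost surely, $\#(\eta\cap\cB_r(0))\sim\nu v_dr^d$ and
$N_n\sim\nu n^d$.}

The number of points in the centered ball, or cube, of volume $t$ is a
Poisson process of rate $\nu$ in the variable $t$. So (P1) is the strong
law of large numbers for that process.

\medskip
\noindent\textbf{(P2) Independence.}
\emph{If $A,A'\subset\R^d$ are disjoint Borel sets, the subgraphs of $G$
induced by $\eta\cap A$ and $\eta\cap A'$, together with the positions of
their vertices, are independent under $\P$.}

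The two sets of points are independent by the definition of the Poisson
process. The two subgraphs are built from them with separate weights and
separate coin tosses for the edges.

\medskip
\noindent\textbf{(P3) Mecke formula.}
\emph{For every measurable $f\geq0$,}
\[
\E\Big[\sum_{x\in\eta}f(x,G)\Big]=\nu\int_{\R^d}\E_x[f(x,G)]\dd x .
\]
By \cite[Theorem 4.1]{LP18}, every measurable $h\geq0$ satisfies
$\E\big[\sum_{x\in\eta}h(x,\eta)\big]
=\nu\int\E[h(x,\eta\cup\{x\})]\dd x$.
We obtain (P3) by taking for $h(x,\eta)$ the expectation of $f(x,G)$ under
$P^\eta$.

\end{document}
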